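# Completeness of the Solutions Generated by 'Riemann Equations' in Bidifferential Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chvartatskyi, Müller-Hoissen and Stoilov generated 'breaking' multi-solitons of the self-dual Yang-Mills (sdYM) and the (2+1)-dimensional NLS equation from $n\times n$ matrix Riemann systems. We show that these special solutions approximate all analytic solutions, and we determine the size needed. An analytic $m\times m$ solution is matched to order $2l$ along an initial surface by a multi-soliton of size $lm$, and in general no smaller Darboux transformation of the vacuum achieves this. Hermitian reductions are preserved. For sdYM the approximants converge geometrically on a fixed neighborhood, and for entire solutions on every compact subset of $\mathbb C^4$. We also prove a converse of the binary Darboux theorem in an arbitrary first-order bidifferential calculus, and a Cole-Hopf formula that covers the genuine Riemann equation. Finally, we exhibit a bounded solution of the (2+1)-dimensional NLS equation that breaks in finite time.

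## 1 Introduction

Let $\mathrm d$ and $\bar{\mathrm d}$ be the two derivations of a bidifferential calculus, and let $n\times n$ matrices $P,Q$ without a common eigenvalue solve the 'Riemann equations'
$$
\bar{\mathrm d}P=(\mathrm dP)\,P,\qquad \bar{\mathrm d}Q=Q\,\mathrm dQ. \tag{1.1}
$$
For constant matrices $U_0,V_0$ of sizes $m\times n$ and $n\times m$, define $X$ and, where $X$ is invertible, $\phi$ by
$$
XP-QX=V_0U_0,\qquad \phi=U_0X^{-1}V_0. \tag{1.2}
$$
Chvartatskyi, Müller-Hoissen and Stoilov [1, Propositions 5.2 and 6.3] showed that, in the calculi of the sdYM and the (2+1)-dimensional NLS equation, $\phi$ solves
$$
\mathrm d\bar{\mathrm d}\phi+\mathrm d\phi\,\mathrm d\phi=0 . \tag{1.3}
$$
We call such a $\phi$ a *multi-soliton of size $n$*. It is a special case of the binary Darboux transformation of [1, 2].

These solutions look very special. In the sdYM case they depend on finitely many functions of two variables, whereas the general solution depends on functions of three. Our main result, Theorems 4.1 and 4.2, says that they are nevertheless dense. For $k\ge3$, the least size that suffices to match an arbitrary analytic solution to order $k$ along the initial surface is exactly
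$$
n=m\,\lceil k/2\rceil . \tag{1.4}
$$
The proof uses Padé approximants of the wave function. These may fail to exist or have spurious poles. We remove both difficulties by first multiplying the wave function by a scalar factor that leaves $\phi$ unchanged.

Dressing with moving poles goes back to Belavin and Zakharov [3]. Takasaki [4] solved the initial value problem for the sdYM wave function by infinite matrices, and block companion solutions of matrix Riemann equations appear in [5]. The closest earlier result we know is that of Ivancovich, Mason and Newman [6], who proved density of the Ward ansätze for sdYM by truncating the patching matrix. Our convergence proof shares with theirs the perturbation of a Riemann-Hilbert factorization. What is new is the approximation by the family (1.2), the exact size (1.4), the preservation of reductions, and the NLS case.

Approximation by solitons and moment matching are also known for KdV [7] and the Ernst equation [8]. Recent work on Darboux and Cauchy matrix solutions of sdYM [9–11] constructs and compares solution families. We have not found a result of the type (1.4) in this literature.

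Section 2 solves (1.1) by a Cole-Hopf formula, and Section 3 characterizes binary Darboux transforms. Section 4 contains the main result, which Sections 5 and 6 apply to sdYM and NLS. Section 7 comments on its scope.

## 2 A Cole-Hopf formula for 'Riemann equations'

Let $\mathcal A_0$ be a unital associative $\mathbb C$-algebra with commuting derivations $\delta_1,\dots,\delta_K$. On $\mathcal A_0[[\tau_1,\dots,\tau_K]]$ we set
$$
\mathrm df=\sum_i(\delta_if)\,\xi_i,\qquad \bar{\mathrm d}f=\sum_i(\partial_if)\,\xi_i,\qquad \partial_i=\partial/\partial\tau_i, \tag{2.1}
$$
with anticommuting constants $\xi_i$. We write $\tau\cdot\delta=\sum_i\tau_i\delta_i$, and $f^\circ$ for the value of $f$ at $\tau=0$.

**Theorem 2.1.** *For $p\in\mathcal A_0$, let*
$$
\chi_j=\sum_{k\ge0}\frac1{k!}\,(\tau\cdot\delta)^k\big(p^{k+j}\big),\qquad j\ge 0.
$$
*Then $P=\chi_1\chi_0^{-1}$ and $Q=\chi_0^{-1}\chi_1$ are the unique solutions of (1.1) with $P^\circ=Q^\circ=p$.*

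*Proof.* The $\chi_j$ satisfy the linear equations $\partial_i\chi_j=\delta_i\chi_{j+1}$, and $\chi_j^\circ=p^j$. For $e_j=\chi_{j+1}-P\chi_j$ and $R_i=\partial_iP-(\delta_iP)P$, it follows that
$$
\partial_ie_j=\delta_ie_{j+1}+(\delta_iP)\,e_j-R_i\chi_j .
$$
Since $e_0=0$, we have $R_i=(\delta_ie_1)\chi_0^{-1}$. Hence the $e_j$ satisfy a homogeneous linear system. They vanish at $\tau=0$, so they vanish to every order in $\tau$, and $R_i=0$.

Uniqueness holds because (1.1) fixes the Taylor coefficients recursively. The statement for $Q$ follows in the opposite algebra. ∎

**Remark 2.2.** In [1], a 'Riemann equation' either has a Cole-Hopf transformation or is left to the hodograph method (see [12]). For the calculi (2.1), Theorem 2.1 treats both cases at once. For scalar functions and $\delta=\partial_s$ it is Lagrange's inversion formula. Quotient formulas are familiar from noncommutative Lagrange inversion [13], and for sdYM there is a related formula in [4].

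## 3 A converse of the binary Darboux theorem

In this section $\mathrm d,\bar{\mathrm d}$ are arbitrary size-preserving derivations on the matrices over a unital algebra $\mathcal B$, which may contain operators. Following [1, Theorem 3.1], *Darboux data of size $n$* for an $m\times m$ seed $\phi_0$ are solutions of
$$
\begin{aligned}
&\bar{\mathrm d}P=(\mathrm dP)P-[\alpha,P], &&\bar{\mathrm d}Q=Q\,\mathrm dQ+[\beta,Q],\\
&\bar{\mathrm d}U=(\mathrm dU)P+(\mathrm d\phi_0)U+U\alpha, &&\bar{\mathrm d}V=Q\,\mathrm dV-V\mathrm d\phi_0+\beta V,\\
&XP-QX=VU, &&\bar{\mathrm d}X=(\mathrm dX)P-(\mathrm dQ)X-(\mathrm dV)U+X\alpha+\beta X .
\end{aligned}\tag{3.1}
$$
Here $P,Q,X$ are $n\times n$, $X$ is invertible, and $\alpha,\beta$ are matrices of 1-forms. The *Darboux transform* is $\phi=\phi_0+UX^{-1}V$.

Let $\lambda=\zeta^{-1}$ be a central indeterminate and $\mathcal D=\bar{\mathrm d}-\lambda\,\mathrm d$. A *dressing series* from $\phi_0$ to $\phi$ is a formal series
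$$
G=I-\sum_{k\ge0}w_k\,\zeta^{k+1},\qquad w_0=\phi-\phi_0,\qquad \mathcal DG=(\mathrm d\phi)\,G-G\,\mathrm d\phi_0 .
$$
The last equation is equivalent to the following chain of conservation laws (cf. [14]):
$$
\bar{\mathrm d}w_k=\mathrm dw_{k+1}+(\mathrm d\phi)\,w_k-w_k\,\mathrm d\phi_0 . \tag{3.2}
$$
We say that $G$ has *rank $n$* if $w_{i+j}=O_iC_j$ for all $i,j\ge0$, with $m\times n$ matrices $O_i$ and $n\times m$ matrices $C_j$ such that
$$
\sum_iL_iO_i=I_n=\sum_jC_jR_j
$$
for some finite families $L_i,R_j$. Over a skew field this just says that the Hankel matrix $(w_{i+j})$ has rank $n$.

**Theorem 3.1.**

(a) *For any Darboux data, $w_k=UX^{-1}Q^kV$ defines a dressing series from $\phi_0$ to the transform $\phi$.*

(b) *If there is a dressing series of rank $n$ from $\phi_0$ to $\phi$, then $\phi$ is a Darboux transform of $\phi_0$ of size $n$.*

*In particular, over a skew field, $\phi$ is a transform of size at most $n$ if and only if some dressing series has Hankel rank at most $n$.*

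*Proof.* (a) Let $W=UX^{-1}$. Differentiating $WX=U$ and using (3.1), we obtain
$$
\bar{\mathrm d}W=\mathrm d(WQ)+(\mathrm d\phi)\,W-W\beta . \tag{3.3}
$$
By the equation for $Q$, each $Q^kV$ solves the same equation as $V$. The Leibniz rule for $W\,Q^kV$ now gives (3.2).

(b) We start with Kalman's realization [15]. Put $Q=\sum_iL_iO_{i+1}$, $V=C_0$ and $W=O_0$. From $O_{i+1}C_j=O_iC_{j+1}$ we get $QC_j=C_{j+1}$. Hence $Q=\sum_jC_{j+1}R_j$, which gives $O_iQ=O_{i+1}$. Define
$$
\mathcal V_j=\bar{\mathrm d}C_j-Q\,\mathrm dC_j+C_j\,\mathrm d\phi_0,\qquad
\mathcal W_i=\bar{\mathrm d}O_i-\mathrm dO_{i+1}-(\mathrm d\phi)\,O_i .
$$
Then (3.2) reads $\mathcal W_iC_j+O_i\mathcal V_j=0$.

Set $\beta=\sum_j\mathcal V_jR_j$. Multiplying by $R_j$ from the right and summing yields $\mathcal W_i=-O_i\beta$. Multiplying by $L_i$ from the left and summing then yields $\mathcal V_j=\beta C_j$. For $i=j=0$ these are (3.3) and the equation for $V$. Moreover,
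$$
\mathcal V_{j+1}=(\bar{\mathrm d}Q-Q\,\mathrm dQ)\,C_j+Q\,\mathcal V_j .
$$
Thus $(\bar{\mathrm d}Q-Q\,\mathrm dQ-[\beta,Q])\,C_j=0$ for all $j$, which gives the equation for $Q$.

Finally, put
$$
X=I_n,\qquad U=W,\qquad P=Q+VW,\qquad \alpha=\mathrm dQ+(\mathrm dV)W-\beta .
$$
The two equations for $X$ hold by definition, and the equation for $U$ is (3.3). Both sides of the equation for $P$ equal
$$
Q\,\mathrm dQ+Q(\mathrm dV)W+V\mathrm d(WQ)+V\mathrm d(WV)\,W+[\beta,P].\qquad ∎
$$

In part (a), $G=I-UX^{-1}(\lambda-Q)^{-1}V$ is the transfer function form of a Darboux matrix, as in Sakhnovich's work [16].

## 4 Approximation by multi-solitons

We return to (2.1), now for holomorphic $m\times m$ matrix functions of $s\in\mathbb C^{p}$ and $\tau\in\mathbb C^K$, with
$$
\delta_i=\sum_ac_{ia}\,\partial_{s_a}+[J_i,\,\cdot\,].
$$
The $c_{ia}$ are constants and the $J_i$ are commuting constant matrices. On block matrices, $\delta_i$ acts blockwise. We have
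$$
(e^{\tau\cdot\delta}F)(s)=e^{\tau\cdot J}\,F(s+\tau\cdot c)\,e^{-\tau\cdot J}.
$$
By Cauchy's estimates, $|(\tau\cdot\delta)^kF|\le 2\,k!\,(\kappa|\tau|)^k\sup|F|$ on a relatively compact subdomain, with a constant $\kappa$. The series in Theorem 2.1 therefore converge for small $\tau$.

A *dressing series of $\phi$* will mean one from the seed $0$, with holomorphic coefficients. Applying $\mathrm d$ to (3.2) with $k=0$ shows that $\phi$ then solves (1.3).

To include reductions, let $f^*(s,\tau)=S\,f(\bar s,\bar\tau)^\dagger S$ with a constant $S=S^\dagger=S^{-1}$. Suppose that $(\delta_if)^*=\epsilon\,\delta_if^*$ for a sign $\epsilon$. We call $\phi$ *real* if $\phi^*=-\epsilon\phi$. In that case domains are taken to be invariant under complex conjugation.

**Theorem 4.1.** *Let $\phi$ have a dressing series $G$ near $\Sigma\times\{0\}$, and let $\Sigma''\Subset\Sigma'\Subset\Sigma$ be domains in $\mathbb C^p$.*

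(a) *For every $l\ge2$ there is a multi-soliton $\phi_l$ of size $lm$ near $\Sigma'\times\{0\}$, with $Q$ invertible, such that*
$$\phi_l-\phi=O(|\tau|^{2l}).$$
*If $\phi$ is real, so is $\phi_l$.*

(b) *Suppose $G$ is holomorphic in $(s,\tau,\zeta)$ near $\overline{\Sigma'}\times\{0\}\times\{0\}$. Then the $\phi_l$ in (a) can be chosen, with constants $R,C>0$, such that for all large $l$ they extend holomorphically to $\Sigma''\times\{|\tau|<R\}$ and satisfy $|\phi_l-\phi|\le C\,4^{-l}$ there.*

(c) *Suppose $G$ and $G^{-1}$ are entire. Then there is a sequence of multi-solitons $\phi_l$ of size $lm$, not necessarily real, with the following property. On each bounded subset of $\mathbb C^{p+K}$, for large $l$, $\phi_l$ is holomorphic, has contact of order $2l$ with $\phi$ at $\tau=0$, and satisfies $|\phi_l-\phi|\le C\,4^{-l}$, where $C$ depends on the subset.*

**Theorem 4.2.** *Let $\delta_1$ be a nonzero multiple of $\partial_{s_1}$, and $k\ge1$. Suppose that the entries of $w_0^\circ,\dots,w_{k-1}^\circ$, restricted to the $s_1$-line through a point $s^0$, are algebraically independent over $\mathbb C(s_1)$.*

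*Let $\phi'$ be a Darboux transform of a seed with $\mathrm d\phi_0=0$, with holomorphic data of size $n$ near $(s^0,0)$. If $\phi'-\phi=O(|\tau|^k)$, then $n\ge m\lceil k/2\rceil$. Solutions $\phi$ satisfying the hypothesis exist, and they can be taken to be real.*

The lower bound thus applies to all data (3.1), not only to multi-solitons. Both proofs use the following lemma, in which $\zeta^*=\epsilon\zeta$ and *unitary* means $G^*G=I$.

**Lemma 4.3.**

(a) *The Taylor coefficients of $w_k$ of order $j$ in $\tau$ are determined by $w_0^\circ,\dots,w_{k+j}^\circ$.*

(b) *If $G^\circ$ is unitary, then $\phi$ is real. If $\phi$ is real, then $G$ can be replaced by a unitary dressing series, which converges if $G$ does.*

*Proof.* Part (a) follows by induction on $j$ from $\partial_iw_k=\delta_iw_{k+1}+(\delta_iw_0)w_k$.

For (b), note that $*$ commutes with $\partial_i-\lambda\delta_i$. Hence $(G^*)^{-1}$ is a dressing series of $-\epsilon\phi^*$. If it equals $G$ at $\tau=0$, it does so everywhere by (a), and $\phi$ is real. Conversely, if $\phi$ is real, then $F=G^*G$ satisfies $\mathcal DF=0$ and $F=F^*=I+O(\zeta^2)$. So $GF^{-1/2}$ is a unitary dressing series of $\phi$. ∎

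### 4.1 Padé approximants

Fix $l\ge2$. For $F=\sum_kF_k\zeta^k$ we write
$$
\|F\|_\rho=\sum_k|F_k|\rho^k,\qquad [F]=\sum_{k=0}^lF_k\zeta^k,\qquad \{F\}=\sum_{k=1}^lF_{l+k}\zeta^k,
$$
where $|\cdot|$ is the operator norm. Let
$$
h=\frac{1+\nu M\zeta^l}{1-M\zeta^l},\qquad \nu\in\{0,1\},\quad M\in\mathbb C\setminus\{0\}.
$$
Given a series $G=I+O(\zeta)$ with constant matrix coefficients, we look for polynomials $D,N$ of degree at most $l$ such that
$$
D(0)=N(0)=I,\qquad D\,G\,h=N+O(\zeta^{2l+1}). \tag{4.1}
$$

**Lemma 4.4.** *Assume one of the following.*

(I) *$\nu=1$, $\|G-I\|_\rho\le1/10$ and $|M|=\rho^{-l}$.*

(II) *$\nu=0$, $M=\rho=1$, $\|G^{\pm1}\|_2\le b$, and $l$ is large in terms of $b$.*

*Then (4.1) has a unique solution. The coefficient $D_l$ is invertible, $\det D$ and $\det N$ have no common zero, and $\|D^{-1}N\|_{\rho/2}$ is bounded independently of $l$.*

*Proof.* Write $D=A-M\zeta^l$ and $N=B+\nu M\zeta^l$. After multiplication by $1-M\zeta^l$, (4.1) becomes
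$$
AG-B+M\zeta^l\,(\nu AG-G+B-\nu I)=O(\zeta^{2l+1}).
$$
The bracket vanishes at $\zeta=0$. So this is equivalent to $B=[AG]$ together with $(1+\nu)B=[G]+\nu I-M^{-1}\{AG\}$. Since $[BG^{-1}]=A$, it remains to solve
$$
(1+\nu)A=\big[\,I+\nu G^{-1}-M^{-1}\{AG\}\,G^{-1}\big]. \tag{4.2}
$$
As $\{A\}=0$, we have $\|\{AG\}\|_r\le r^{-l}\|A\|_r\|G-I\|_r$ for every $r>0$.

*Case (I).* Here $\|G^{-1}-I\|_\rho\le1/9$, so (4.2) is a fixed point equation with contraction constant at most $1/18$. Its solution satisfies $18\|A-I\|_\rho\le1+\|A\|_\rho$. Hence $\|A-I\|_\rho\le2/17$ and $\|B-I\|_\rho<1/4$.

With $u=M\zeta^l$, it follows that for all $\zeta\in\mathbb C$,
$$
|A(\zeta)-I|,\ |B(\zeta)-I|\ \le\ \tfrac14\max(1,|u|).
$$
If $\det D(\zeta)=0$, then $u$ is an eigenvalue of $A(\zeta)$. Thus $|u-1|\le\frac14\max(1,|u|)$, which forces $\mathrm{Re}\,u>0$. In the same way, $\det N(\zeta)=0$ forces $\mathrm{Re}\,u<0$.

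Since $|A_l|<|M|$, the matrix $D_l=A_l-M$ is invertible. Finally, $\|D-I\|_{\rho/2}\le1/2$ and $\|N\|_{\rho/2}\le3/2$.

*Case (II).* In the norm $\|\cdot\|_2$ the contraction constant is at most $b^22^{-l}$. Hence $\|A-I\|_2=O(2^{-l})$ and $\|N-G\|_{3/2}=O((3/4)^l)$. For large $l$, $N$ is therefore invertible on $|\zeta|\le3/2$.

For $|\zeta|\ge3/2$ we have $|A(\zeta)|\le2\max(1,|\zeta|/2)^l<|\zeta|^l$, so $D$ is invertible there. Moreover $|A_l|<1$, $\|D-I\|_{1/2}\le1/2$ and $\|N\|_{1/2}\le2b$. ∎

### 4.2 Construction of the multi-solitons

We prove Theorem 4.1(a). Only the terms of $G^\circ$ up to order $2l$ enter (4.1). After truncation we can choose $\rho$ such that (I) holds for all $s\in\Sigma'$. Write
$$
G^\circ h=I-\sum_k\hat w_k\zeta^{k+1},\qquad H=(\hat w_{i+j})_{i,j=0}^{l-1},\qquad H^+=(\hat w_{i+j+1})_{i,j=0}^{l-1}.
$$
Then (4.1) amounts to the square linear system
$$
(D_l,\dots,D_1)\,H=-(\hat w_l,\dots,\hat w_{2l-1}).
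$$
Its unique solvability shows that $H$ is invertible throughout $\Sigma'$. In particular, $D$ and $N$ are holomorphic in $s$.

**Initial data.** Let $e_0,\dots,e_{l-1}$ be the block columns of $I_{lm}$. Set $V_0=e_0$, $U_0=e_0^\intercal$ and
$$
\begin{gathered}
W=e_0^\intercal H,\qquad Q^\circ=H^{-1}H^+,\qquad \tilde P=Q^\circ+V_0W,\\
(X^\circ)^{-1}=\begin{pmatrix}W\\ W\tilde P\\ \vdots\\ W\tilde P^{\,l-1}\end{pmatrix},\qquad P^\circ=(X^\circ)^{-1}\tilde P\,X^\circ .
\end{gathered}\tag{4.3}
$$
The matrix $\mathcal C=H^+H^{-1}$ has block rows $e_1^\intercal,\dots,e_{l-1}^\intercal,-(D_l,\dots,D_1)$, and $W(Q^\circ)^k=e_0^\intercal\mathcal C^kH$. Hence the stacked matrix in (4.3) is a unipotent block triangular matrix times $H$, so $X^\circ$ is well defined. We have $W=U_0(X^\circ)^{-1}$, and the Sylvester equation in (1.2) holds at $\tau=0$.

The sequence $W(Q^\circ)^kV_0$ begins with $\hat w_0,\dots,\hat w_{l-1}$ and obeys the linear recurrence with coefficients $D_j$. Therefore
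$$
I-W(\lambda-Q^\circ)^{-1}V_0=D^{-1}N .
$$
Since $\mathcal C$ is a companion matrix, Sylvester's determinant theorem now gives
$$
\det(\lambda-Q^\circ)=\lambda^{lm}\det D(1/\lambda),\qquad \det(\lambda-P^\circ)=\lambda^{lm}\det N(1/\lambda).
$$
By Lemma 4.4, $Q^\circ$ is invertible and shares no eigenvalue with $P^\circ$.

**Evolution.** Let $P,Q$ solve (1.1) with these initial values, by Theorem 2.1. Near $\tau=0$ their spectra stay disjoint and $Q$ stays invertible. The solution $X$ of the Sylvester equation is holomorphic and invertible there. So (1.2) defines a multi-soliton $\phi_l$.

Applying $\mathrm d$ and $\bar{\mathrm d}$ to the Sylvester equation shows that $E=\bar{\mathrm d}X-(\mathrm dX)P+(\mathrm dQ)X$ satisfies $EP=QE$. Hence $E=0$, and we have Darboux data with $\alpha=\beta=0$. Theorem 3.1(a) provides a dressing series $G_l$ of $\phi_l$ with
$$
G_l^\circ=D^{-1}N=G^\circ h+O(\zeta^{2l+1}). \tag{4.4}
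$$
The factor $h$ is independent of $s$ and $\tau$, and $h=1+O(\zeta^2)$. So $Gh$ is again a dressing series of $\phi$. Lemma 4.3(a) now yields $\phi_l-\phi=O(|\tau|^{2l})$.

**Reality.** If $\phi$ is real, take $G$ unitary and choose the phase of $M$ such that $(M\zeta^l)^*=-M\zeta^l$. Then $G^\circ h$ is unitary, and (4.1) gives $NN^*-DD^*=O(\zeta^{2l+1})$. This is a polynomial of degree at most $2l$, so it vanishes. Hence $G_l^\circ$ is unitary, and $\phi_l$ is real by Lemma 4.3(b). ∎

### 4.3 Convergence

For Theorem 4.1(b) we use (I) with a small $\rho$ independent of $l$. For (c) we use (II) on a large ball $\Sigma'$. By uniqueness in (4.1), the resulting $\phi_l$ does not depend on that ball. In both cases the construction above applies.

Below, $C$ denotes constants independent of $l$. The series $G_l^\circ$ and $G^\circ h$ are uniformly bounded in $\|\cdot\|_{\rho/2}$, so (4.4) implies
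$$
\|G_l^\circ-G^\circ h\|_{\rho/4}\le C\,4^{-l}\quad\text{on }\Sigma'. \tag{4.5}
$$

We consider those $(s,\tau)$ for which all the points
$$
\big(s+\lambda(1-\theta)\,\tau\cdot c,\ \theta\tau\big),\qquad |\lambda|\le16/\rho,\quad 0\le\theta\le1,
$$
lie in a fixed compact set over $\Sigma'$ on which $G^{\pm1}$ are holomorphic for $|\zeta|\le\rho/4$. In case (b) this covers $\Sigma''\times\{|\tau|<R\}$ for some $R>0$. In case (c) it covers any given product of balls, once $\Sigma'$ is large enough.

The function $Z(\theta)=e^{\lambda(1-\theta)\tau\cdot\delta}\,G(\cdot,\theta\tau)$ satisfies the linear differential equation
$$
\frac{dZ}{d\theta}=\Big(e^{\lambda(1-\theta)\tau\cdot\delta}\,(\tau\cdot\delta\,\phi)(\cdot,\theta\tau)\Big)\,Z .
$$
Its coefficient is holomorphic for $|\lambda|\le16/\rho$. Hence $G=Y\,e^{\lambda\tau\cdot\delta}G^\circ$, where $Y^{\pm1}$ are holomorphic in that disc and $Y^\circ=I$. Put
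$$
F_l=e^{\lambda\tau\cdot\delta}G_l^\circ,\qquad E_l=YF_l\,(Gh)^{-1}-I .
$$
Then $\mathcal DF_l=0$. By (4.5), $|E_l|\le C4^{-l}$ on the annulus $\rho/16\le|\zeta|\le\rho/4$. The same bound then holds in the Wiener algebra of absolutely convergent Laurent series on $|\zeta|=\rho/8$.

Let $\Pi$ be the projection of this algebra onto the non-negative powers of $\lambda$. For large $l$, a Neumann series solves $Y_l=I-\Pi(Y_lE_l)$, holomorphically in $(s,\tau)$. Both $Y_l$ and $Y_l(I+E_l)$ lie within $C4^{-l}$ of $I$, and the latter is of the form $I+O(\zeta)$. Define
$$
\tilde G_l=Y_l(I+E_l)\,Gh=Y_lY\,F_l .
$$
By the first expression, $(\mathcal D\tilde G_l)\tilde G_l^{-1}$ contains no positive powers of $\lambda$. By the second, it contains no negative powers. So it is independent of $\lambda$, which means that $\tilde G_l$ is a dressing series.

At $\tau=0$ we have $E_l=O(\zeta)$, hence $Y_l=I$ and $\tilde G_l^\circ=G_l^\circ$. By Lemma 4.3(a), $\tilde G_l$ is the analytic continuation of $G_l$. Comparing the coefficients of $\zeta$ in $\tilde G_l$ and $Gh$ gives $|\phi_l-\phi|\le C4^{-l}$. This proves (b) and (c). ∎

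**Remark 4.5.** The representation (1.2) persists on the whole domain of convergence. The first $l-1$ block rows of $P^\circ$ and the first $l-1$ block columns of $Q^\circ$ are unit vectors, and (1.1) keeps them constant. Consequently (4.3) holds also for $\tau\neq0$, with the coefficients of $G_l$ in place of the $\hat w_k$. So $P,Q,X$ continue meromorphically along with $G_l$, and (1.2) holds off a hypersurface.

### 4.4 The lower bound

*Proof of Theorem 4.2.* Let $G'$ be the dressing series that Theorem 3.1(a) assigns to $\phi'$, and write $G^{-1}G'=\sum_jf_j\zeta^j$ with $f_0=I$. We have
$$
\mathcal D(G^{-1}G')=G^{-1}(\mathrm d\phi'-\mathrm d\phi)\,G'=O(|\tau|^k).
$$
Thus $\delta_1f_{j+1}=\partial_1f_j+O(|\tau|^k)$, and by induction $\delta_1^jf_j=O(|\tau|^{k-j+1})$ for $1\le j\le k$. So $f_1^\circ,\dots,f_k^\circ$ are polynomials in $s_1$.

On the $s_1$-line through $s^0$, the coefficients $w_0',\dots,w'_{k-1}$ of $G'$ therefore arise from $w_0,\dots,w_{k-1}$ by an invertible triangular affine map over $\mathbb C[s_1]$. Their entries are again algebraically independent.

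Let $l=\lceil k/2\rceil$, so that $2l-2\le k-1$. The determinant of $(w'_{i+j})_{i,j=0}^{l-1}$ is a nonzero polynomial in these entries, as one sees by putting $w'_{l-1}=I$ and all other blocks zero. So it does not vanish identically on the line. But $w'_{i+j}=(UX^{-1}Q^i)(Q^jV)$ shows that this matrix has rank at most $n$. Hence $n\ge lm$.

For existence, take
$$
G^\circ=\exp\sum_{j=1}^k\sum_{a=1}^{m^2}e^{\gamma_{ja}s_1}T_{ja}\,\zeta^j .
$$
Here the $\gamma_{ja}$ are real and linearly independent over $\mathbb Q$, and for each $j$ the $T_{ja}$ form a basis of the $m\times m$ matrices. In the real case we choose them with $(T_{ja}\zeta^j)^*=-T_{ja}\zeta^j$, so that $G^\circ$ is unitary.

The exponentials are algebraically independent over $\mathbb C(s_1)$, hence so are the entries of the first $k$ coefficients of $G^\circ$. The construction in Section 4.2 uses only $G^\circ$. Carried out with a degree larger than $k$, it yields a solution whose dressing series has these first $k$ initial coefficients. ∎

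## 5 Self-dual Yang-Mills equation

With $s=(-z,\bar y)$, $\tau=(y,\bar z)$ and $\delta_i=\partial_{s_i}$, (2.1) is the sdYM calculus of [1], and (1.3) reads
$$
\phi_{z\bar z}+\phi_{y\bar y}+[\phi_z,\phi_{\bar y}]=0 . \tag{5.1}
$$
For $S=I$ and $\epsilon=1$, the real solutions are the $\mathfrak u(m)$-valued solutions in split signature.

**Corollary 5.1.** *Near each point, every holomorphic solution of (5.1) is a uniform limit of multi-solitons, which can be taken real if the solution and the point are real. Every entire solution is a limit of multi-solitons, uniformly on compact subsets of $\mathbb C^4$. In both cases size $lm$ gives error $O(4^{-l})$ and contact of order $2l$ along a plane of constant $y,\bar z$. In general no smaller size gives this order of contact.*

*Proof.* Let the point be the origin and $\Sigma$ a ball around $s=0$. In terms of $\hat G(s,\tau,\zeta)=G(s,\tau-\zeta s,\zeta)$, the equation $\mathcal DG=(\mathrm d\phi)G$ becomes
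$$
\partial_{s_i}\hat G=-\zeta\,\phi_{s_i}(s,\tau-\zeta s)\,\hat G,\qquad i=1,2 .
$$
The compatibility condition of this system is (5.1). Its solution with $\hat G(0,\tau,\zeta)=e^{-\zeta\phi(0,\tau)}$ is invertible and equals $I-\zeta\phi+O(\zeta^2)$. It is holomorphic for $s\in\overline{\Sigma'}$ and small $\tau,\zeta$, and it is entire if $\phi$ is. Now apply Theorems 4.1 and 4.2. ∎

Since $Q$ is invertible, [1, Proposition 5.2] also provides solutions $g_l=I+U_0(QX)^{-1}V_0$ of Yang's form of the equation. Their gauge potentials $(\bar{\mathrm d}g_l)g_l^{-1}=\mathrm d\phi_l$ converge to $\mathrm d\phi$.

## 6 (2+1)-dimensional matrix Nonlinear Schrödinger system

Let $s=y$, $\tau=(t,x)$, $\delta_1=\mathrm i\,\partial_y$ and $\delta_2=\frac12[J,\cdot\,]$, where $J=\mathrm{diag}(I_{m_1},-I_{m_2})$. For
$$
\phi=\begin{pmatrix}u&q\\-r&-v\end{pmatrix},
$$
the system studied in [1] is
$$
-\mathrm iq_t=q_{xy}+qv_y+u_yq,\qquad \mathrm ir_t=r_{xy}+ru_y+v_yr,\qquad u_x=-qr,\qquad v_x=-rq . \tag{6.1}
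$$
It is equivalent to (1.3) together with the vanishing of the block-diagonal part of the $\xi_2$-component of $\bar{\mathrm d}\phi-(\mathrm d\phi)\phi$.

We have $\epsilon=-1$. The focusing reduction $r=-q^\dagger$ corresponds to $S=I$, and the defocusing reduction $r=q^\dagger$ to $S=J$, both with Hermitian $u,v$.

### 6.1 Approximation of analytic solutions

**Corollary 6.1.** *Let $\phi$ be a holomorphic solution of (6.1) on a polydisc centered at the origin, and $l\ge2$. Along any compact part of the $y$-axis, a multi-soliton of size $lm$ agrees with $\phi$ up to terms of order $2l$ in $(x,t)$. The focusing and defocusing reductions are preserved, and in general no smaller size suffices.*

*Proof.* By Theorems 4.1(a) and 4.2, it is enough to construct a dressing series.

Let $a\,\xi_1+b\,\xi_2$ be $\mathrm d$-closed, that is, $\delta_1b=\delta_2a$. Then the block-diagonal part $b_{\rm diag}$ is independent of $y$. If $b_{\rm diag}=0$, the form equals $\mathrm d(Jb+f)$, where $f$ is block-diagonal with $\delta_1f=a_{\rm diag}$.

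Put $w_0=\phi$ and $\omega_k=\bar{\mathrm d}w_k-(\mathrm d\phi)w_k$. By (6.1), $\omega_0$ is exact. Suppose that $\omega_k=\mathrm dw_{k+1}$. Equation (1.3) gives $\bar{\mathrm d}\omega_k=(\mathrm d\phi)\,\omega_k$, so
$$
\mathrm d\omega_{k+1}=-\bar{\mathrm d}\omega_k+(\mathrm d\phi)\,\omega_k=0 .
$$
Adding a block-diagonal matrix $f(x,t)$ to $w_{k+1}$ leaves $\mathrm dw_{k+1}$ unchanged and changes the part $b_{\rm diag}$ of $\omega_{k+1}$ by $f_x$. A suitable $f$ therefore makes $\omega_{k+1}$ exact, and the recursion continues. ∎

### 6.2 A breaking wave

It was left open in [1] whether the scalar equation has breaking waves, that is, solutions that stay bounded while a derivative blows up. Such solutions already occur among the solitons considered there and in [17].

Let $\Lambda(y,t)=\mu+\mathrm ia$ with $a>0$, and
$$
q=-\bar r=a\,\mathrm{sech}(ax)\,e^{\mathrm i\mu x},\qquad u=v=a\tanh(ax). \tag{6.2}
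$$
Substitution gives
$$
\frac{\mathrm iq_t+q_{xy}+2u_yq}{q}=-x\,(\mu_t+\mu\mu_y-aa_y)+\mathrm i\,\big(a^{-1}-x\tanh(ax)\big)\big(a_t+(\mu a)_y\big).
$$
So (6.2) solves (6.1) whenever $\Lambda_t+\Lambda\Lambda_y=0$.

**Example 6.2.** For $0<\kappa\le1/8$, let
$$
\Lambda=\mathrm i+\frac{2\kappa}{\eta+\sqrt{\eta^2-4\kappa t}},\qquad \eta=y+\mathrm i(1-t),
$$
with the root in the upper half-plane. This is the Cauchy transform of a semicircle law, up to a shift and a factor (cf. [18]). It satisfies $\Lambda=\mathrm i+\kappa/(y-\Lambda t+\mathrm i)$, hence the Riemann equation. It is real-analytic for all real $y$ and $0\le t<1$, and continuous up to $t=1$.

The denominator has modulus at least $\max(1-t,\,2\sqrt{\kappa t})$, so $|\Lambda-\mathrm i|\le\sqrt{2\kappa}\le1/2$. Thus $|q|\le3/2$ on $\mathbb R^2\times[0,1]$, and $q$ is uniformly close to the line soliton $\mathrm{sech}\,x$ for small $\kappa$. But
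$$
q(0,y,1)=1-\tfrac12\sqrt{\max(4\kappa-y^2,\,0)}
$$
is not Lipschitz. Hence $q_y$ is unbounded as $t\to1$.

## 7 Concluding remarks

The passage from 'Riemann systems' to (1.3) in [1] loses no analytic solution in the limit of large size. For sdYM this holds in the sense of uniform convergence. For the (2+1)-dimensional NLS system it holds in the sense of order of contact, and we obtain convergence only when a dressing series converges.

Theorem 3.1 applies to every calculus in [1], including those for the KP, Davey-Stewartson, Toda and Hirota equations. Theorems 4.1 and 4.2 use the form (2.1) and do not cover these four. We have not treated the Euclidean reality condition for sdYM, and we do not know whether the globally convergent approximants of Theorem 4.1(c) can be chosen real.

## References

1. O. Chvartatskyi, F. Müller-Hoissen, N. Stoilov, 'Riemann equations' in bidifferential calculus, arXiv:1409.1154.
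2. A. Dimakis, F. Müller-Hoissen, Binary Darboux transformations in bidifferential calculus and integrable reductions of vacuum Einstein equations, SIGMA 9 (2013) 009.
3. A. A. Belavin, V. E. Zakharov, Yang-Mills equations as inverse scattering problem, Phys. Lett. B 73 (1978) 53.
4. K. Takasaki, A new approach to the self-dual Yang-Mills equations, Commun. Math. Phys. 94 (1984) 35.
5. A. I. Zenchuk, arXiv:0708.2050; A. I. Zenchuk, P. M. Santini, arXiv:0801.3945.
6. J. S. Ivancovich, L. J. Mason, E. T. Newman, On the density of the Ward ansätze in the space of anti-self-dual Yang-Mills solutions, Commun. Math. Phys. 130 (1990) 139.
7. V. A. Marchenko, The Cauchy problem for the KdV equation with non-decreasing initial data, in *What Is Integrability?*, Springer, 1991.
8. V. S. Manko, E. Ruiz, Extended multi-soliton solutions of the Einstein field equations, Class. Quantum Grav. 15 (1998) 2007.
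9. F. Müller-Hoissen, Frölicher-Nijenhuis geometry and integrable matrix PDE systems, arXiv:2409.01328.
10. K. Takasaki, Direct linearization, Cauchy matrix and Sato Grassmannian, arXiv:2608.24538.
11. S. Li, On equivalence between solution structures of the anti-self-dual Yang-Mills equations, arXiv:2610.14469; Darboux transformation for the ASDYM equations: solitons and instantons, arXiv:2611.30433.
12. P. M. Santini, A. I. Zenchuk, arXiv:nlin/0612036.
13. I. Gessel, Trans. Amer. Math. Soc. 257 (1980) 455; J.-C. Novelli, J.-Y. Thibon, Noncommutative symmetric functions and Lagrange inversion, arXiv:math/0512570.
14. A. Dimakis, F. Müller-Hoissen, Differential calculi on associative algebras and integrable systems, arXiv:1801.00589.
15. R. E. Kalman, P. L. Falb, M. A. Arbib, *Topics in Mathematical System Theory*, McGraw-Hill, 1969.
16. A. L. Sakhnovich, Dressing procedure for solutions of non-linear equations and the method of operator identities, Inverse Problems 10 (1994) 699.
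17. O. I. Bogoyavlenskii, Breaking solitons. III, Math. USSR Izv. 36 (1991) 129.
18. P. Biane, On the free convolution with a semi-circular distribution, Indiana Univ. Math. J. 46 (1997) 705.
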